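# Homology stratifications and open stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rourke and Sanderson showed that the permutation homology of a triangulated space can be computed from singular cycles, using any filtration along whose strata the local groups are constant. This implies topological invariance of intersection homology for PL spaces. We give a short proof of their theorem, using the Mayer–Vietoris sequence, two calculations in the open star of a simplex, and a count of vertices.

## 1 Introduction

A homology stratification of a PL space is a filtration along whose strata the local homology does not change. It need not be locally trivial and its strata need not be manifolds. The main theorem of Rourke and Sanderson [10, section 5] says that it can nevertheless be used to compute intersection homology. More precisely, the natural map
$$\psi\colon H^\pi_i(K)\to SH^\pi_i(\bar X),$$
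from groups defined by a triangulation to groups defined by singular cycles and the filtration, is an isomorphism. Our purpose is to give a simpler proof.

The idea is as follows. The permutation $\pi$ assigns a rank to each vertex of the derived complex, and the vertices in the $j$th term of the filtration have ranks in an interval $[q_j,q_j+j]$. Let $U_i$ be the union of the open stars of the vertices of rank $\le i$. The upper bound on ranks shows that every $i$-cycle is homologous to one in $U_i$. The lower bound shows that a cycle in $U_i$ is determined by its *ordinary* homology class there. Since $U_i$ deformation retracts to the complex which carries the cycles of $H_i^\pi(K)$, the theorem follows.

The proof in [10] also moves cycles into $U_i$, following Goresky and MacPherson [5], and also uses local constancy to pass to a convenient point of a stratum. It proceeds by induction on dimension, with a second induction over a cover by small cones. This requires metric control of the moves, transversality, induced stratifications and permutations for links, and filtered PL approximation. (The comparison of singular with PL chains for general filtered complexes is a theorem in its own right [3].) None of these is needed here. Nor do we use sheaves, as in the original proof of topological invariance [6]. Friedman's short proofs of invariance [4], cf [7], rest on the axioms and constructibility theory for the Deligne sheaf. Like the singular proofs of King [9] and of Chataur, Saralegi-Aranguren and Tanré [2], they concern locally cone-like stratifications.

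The ingredients of our proof are familiar, and the contribution lies in combining them. The two calculations in an open star are forms of the cone and product formulae [9], and correspond to the stalk and costalk conditions of [6]. Our chains are a variant of the filtered chains of [2]. The filtration by rank corresponds to MacPherson's perverse skeleta, see [11], and the vertex count resembles rank selection for Cohen–Macaulay posets [1]. We assume only elementary PL topology and ordinary singular homology.

Section 2 recalls permutation homology and makes the count. Section 3 recalls the singular groups and, for completeness, proves their standard formal properties. The proof proper is in sections 4 and 5, where we also deduce topological invariance. Section 6 explains two conventions which are tacit in [10] and without which the theorem would be false.

## 2 Permutation homology

Let $K$ be a locally finite simplicial complex of dimension $n$, let $X=|K|$, and let $K'$ be the barycentric first derived. Fix a permutation $\pi$ of $\{0,\dots,n\}$.

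Give the barycentre of a $k$-simplex of $K$ the *rank* $\pi^{-1}(k)$. The vertices of a simplex $\tau\in K'$ have distinct ranks, and we call the set of these ranks the *type* of $\tau$. Write $\mathring\tau$ for the interior of $\tau$ and $O_\tau$ for its *open star*, ie the union of the interiors of the simplexes of $K'$ having $\tau$ as a face. A simplex has at most one face of each type, so *distinct simplexes of the same type have disjoint open stars*.

Let $K_i$ be the full subcomplex of $K'$ on the vertices of rank $\le i$, and $Y_i$ the full subcomplex on the remaining vertices. (These are $K_i^\pi$ and $CK_i^\pi$ in [10].) The open set
$$U_i=X-|Y_i|$$
is the union of the open stars of the vertices of $K_i$. It deformation retracts to $|K_i|$ along join lines.

**Definition.** The *permutation homology* $H^\pi_*(K)$ is the homology of the chain complex with groups $H_i(K_i,K_{i-1})$ and with the boundary maps of triples.

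Since $\dim K_i\le i$, the group $H_i(K_i,K_{i-1})$ consists of the simplicial $i$-chains of $K_i$ with boundary in $K_{i-1}$. Thus $H_i^\pi(K)$ is the group of *simplicial $i$-cycles of $K_i$ modulo those which bound in $K_{i+1}$*.

Now let $\bar X=\{\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X\}$ be a filtration by subcomplexes of $K$ with $\dim X_j\le j$. Its $j$th *stratum* is $X_j-X_{j-1}$. Put
$$q_j=\min\pi^{-1}[0,j],\qquad\text{so that}\qquad q_0\ge q_1\ge\dots\ge q_n=0 .$$
We say that $\pi$ is *$\bar X$-allowable* if
$$\pi^{-1}[0,j]=[q_j,\,q_j+j]$$
whenever the $j$th stratum is non-empty, and *allowable* if this holds for all $j$. In [10] the condition is expressed using $d_{i,j}=|\pi[0,i]\cap[0,j]|-1$: one asks that $d_{i+1,j}=d_{i,j}+1$ when $0\le d_{i,j}<j$. Both versions say that $\pi^{-1}[0,j]$ has no gaps. From now on $\pi$ is $\bar X$-allowable.

**2.1 Lemma.** *Let $\tau$ be a $p$-simplex of $K'$ with interior in the $j$th stratum.*

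1. *If $\tau\in K_i$ then $i-p\ge q_j$.*
2. *If $\tau\in Y_i$ then $i+p-j<q_j$.*

**Proof.** The vertices of $\tau$ lie in $X_j$, so they are barycentres of simplexes of dimension $\le j$. Their ranks are therefore $p+1$ distinct integers in $[q_j,q_j+j]$. In the first case these lie in $[q_j,i]$, and in the second in $[i+1,q_j+j]$. $\square$

## 3 Singular permutation homology

A *geometric cycle*, possibly with boundary, is a compact oriented PL pseudo-manifold $P$. Call a continuous map $f\colon P\to X$ *admissible* if each $f^{-1}(X_j)$ is a subpolyhedron of codimension $\ge q_j$ in $P$, whose intersection with $\partial P$ has codimension $\ge q_j$ in $\partial P$.

For $U$ open in $X$, the group $SH^\pi_m(X,U)$ consists of the admissible maps $(P,\partial P)\to(X,U)$ with $\dim P=m$, added by disjoint union and taken modulo homologies. A *homology* from $P$ to $P'$ is an admissible map of an $(m+1)$-dimensional $Q$, with $\partial Q=P\cup-P'\cup Z$, which extends the given maps and sends $Z$ into $U$. Taking $U=\emptyset$ gives the *singular permutation homology* $SH^\pi_m(\bar X)$ of [10]; see also remark 6.2. Open subsets carry the induced filtration, and we usually omit $\pi$.

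For a perversity $\bar p$, the intervals $[q_j,q_j+j]$ with $q_j=n-j-p_{n-j}$ are nested. They define an allowable permutation, for which $SH^\pi$ is intersection homology.

It is convenient to work with chains. Call a singular simplex $s\colon\Delta^m\to X$ *admissible* if each $s^{-1}(X_j)$ is either empty or a face of codimension $\ge q_j$. Let $S(U)$ be the singular chain complex of $U$. Let $I(U)$ be the subcomplex of chains $\xi$ such that both $\xi$ and $\partial\xi$ are combinations of admissible simplexes.

**3.1 Lemma.** *Let $U$ and $V$ be open in $X$.*

1. *A homotopy through maps $U\to V$ taking each stratum into itself induces a chain homotopy of the maps $I(U)\to I(V)$.*
2. *The inclusion $I(U)+I(V)\subset I(U\cup V)$ induces an isomorphism in homology.*

**Proof.** We use the usual prism operator, the barycentric subdivision operator $\mathrm{Sd}$, and the chain homotopy $T$ between $\mathrm{Sd}$ and the identity [8, section 2.1]. Each is defined by a linear triangulation of $\Delta^m$ or $\Delta^m\times[0,1]$. If $F$ is a face of $\Delta^m$ of codimension $\ge q$, then a top simplex of such a triangulation meets $F$, respectively $F\times[0,1]$, in a face of codimension $\ge q$ or not at all. So all three operators preserve admissibility and, by their boundary formulae, preserve $I$. This proves (1).

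For (2), let $\xi\in I(U\cup V)$ and put $\eta=\mathrm{Sd}^N\xi$ with $N\ge1$. The vertices of a simplex $s$ of $\eta$ are the barycentres of a decreasing sequence of faces of an admissible simplex. Hence the last vertex belongs to every non-empty $s^{-1}(X_j)$, and so the face opposite the last vertex is admissible.

Write $\eta=\sum\eta_x$, where $\eta_x$ collects the terms whose last vertex maps to $x\in X$. An inadmissible face arising in $\partial\eta_x$ still has its last vertex at $x$. Such faces cancel in $\partial\eta$, so they already cancel in $\partial\eta_x$. Thus $\eta_x\in I(U\cup V)$.

For large $N$ each $\eta_x$ lies in $U$ or in $V$, by Lebesgue's lemma applied to the support of $\xi$. So every element of $I(U\cup V)/(I(U)+I(V))$ is killed by a power of $\mathrm{Sd}$. But $T$ shows that $\mathrm{Sd}$ induces the identity on the homology of this quotient, which is therefore zero. $\square$

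The next lemma is the usual translation between chains and glued-up cycles.

**3.2 Lemma.** *$SH_*(X,U)$ is the homology of $I(X)/I(U)$.*

**Proof.** Given $(P,f)$, triangulate $P$ so that the sets $f^{-1}(X_j)$ are full subcomplexes, and order the vertices. Then $f$ carries the fundamental chain to a cycle $\xi_P$ of $I(X)/I(U)$. Two such ordered triangulations extend to one of $P\times[0,1]$: put a common subdivision at the middle level, cone off the prisms inductively, and derive away from the ends. So the class of $\xi_P$ is independent of the choices. Triangulating a homology shows that it depends only on the class of $(P,f)$.

Conversely, let $\xi\in I_m(X)$ have boundary in $U$. Write it as a sum of signed simplexes, take one copy of $\Delta^m$ for each, and glue along a maximal set of cancelling pairs of $(m-1)$-faces. The result is a geometric cycle whose boundary is made of the simplexes of $\partial\xi$. Its map to $X$ is admissible, since the dimension bounds can be checked simplex by simplex. Its second derived gives the chain $\mathrm{Sd}^2\xi$. Thus $(P,f)\mapsto[\xi_P]$ is onto.

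Finally, suppose that $\xi_P=\partial\eta+\zeta$ with $\eta\in I(X)$ and $\zeta\in I(U)$. Glue the simplexes of $\eta$ in the same way to each other and to the top of $P\times[0,1]$. This gives an admissible homology from $P\times0$ to the empty cycle, with $Z$ made of $\partial P\times[0,1]$ and the simplexes of $\zeta$. So the map is 1–1. $\square$

We use chains from now on. To compare $SH$ with ordinary homology, put
$$G_m(U)=H_m\bigl(S(U)/I(U)\bigr).$$
Then $G_{m+1}(U)\to SH_m(U)\to H_m(U)$ is exact. Both $SH$ and $G$ take disjoint unions of open sets to direct sums.

Since $I(U)\cap I(V)=I(U\cap V)$, lemma 3.1(2) gives *excision*, $SH_*(U,U\cap V)\cong SH_*(U\cup V,V)$. It also gives *Mayer–Vietoris sequences*
$$\cdots\to E_m(U\cap V)\to E_m(U)\oplus E_m(V)\to E_m(U\cup V)\to E_{m-1}(U\cap V)\to\cdots$$
for $E=G$, and for $E=SH(W,-)$ where $W$ is an open set containing $U\cup V$. To obtain them, embed the exact sequence
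$$0\to I(U\cap V)\to I(U)\oplus I(V)\to I(U)+I(V)\to0$$
in the same sequence with $S$ in place of $I$, or with $W$ in place of both $U$ and $V$, and take quotients.

It remains to describe $\psi$. Regard simplexes of $K'$ as singular simplexes by ordering their vertices by rank. An $i$-simplex of $K_i$ has one vertex of each rank $0,\dots,i$. If it meets $X_j$, which is full in $K'$, it does so in a face omitting the $q_j$ vertices of rank $<q_j$. It is therefore admissible. Hence $H_i(K_i,K_{i-1})\subset I_i(X)$, and these inclusions induce the natural map
$$\psi\colon H_i^\pi(K)\to SH_i^\pi(\bar X).$$

## 4 Open stars

An open star is both a cone and a product. Each description gives a lemma, valid for any filtration $\bar X$ as above.

**4.1 Lemma.** *If $\mathring\tau$ lies in the $j$th stratum then $G_m(O_\tau)=0$ for $m>q_j$.*

**Proof.** Choose $b\in\mathring\tau$. The segment from a point of $O_\tau$ to $b$ stays in one open simplex until it reaches $b$. Write $bs$ for the cone on a singular simplex $s$ along these segments.

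Suppose that $s$ is an admissible $(m-1)$-simplex in $O_\tau$. For $k<j$ the cone misses $X_k$, because $O_\tau$ does. For $k\ge j$ the set $(bs)^{-1}(X_k)$ is the join of the apex with $s^{-1}(X_k)$. This face has the same codimension as $s^{-1}(X_k)$ if the latter is non-empty, and otherwise has codimension $m>q_j\ge q_k$. So $bs$ is admissible.

Now let $\xi\in S_m(O_\tau)$ have $\partial\xi\in I(O_\tau)$. Since $m\ge1$, we have $\xi=\partial(b\xi)+b\,\partial\xi$. The last term is admissible and has boundary $\partial\xi$, so it lies in $I(O_\tau)$. Hence $\xi$ represents zero in $G_m(O_\tau)$. $\square$

**4.2 Lemma.** *If $\tau$ is a $p$-simplex of $K'$ and $x\in\mathring\tau$ then, for every integer $m$,*
$$SH_m(O_\tau,O_\tau-\mathring\tau)\cong SH_{m+p}(X,X-x).$$

**Proof.** Join coordinates give $O_\tau\cong\mathring\tau\times C$, where $C$ is the open cone on the link of $\tau$. The stratum containing a point depends only on its $C$-coordinate. Identify $(\mathring\tau,x)$ with $(\mathbb R^p,0)$, and for closed $A\subset\mathring\tau$ put $h_m(A)=SH_m(O_\tau,O_\tau-A)$.

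For $1\le k\le p$, the subspace $\mathbb R^k$ is the union of two closed half-spaces $A_+$ and $A_-$ meeting in $\mathbb R^{k-1}$. Translating the first factor of $O_\tau$ in the negative $k$th direction preserves strata, takes $O_\tau-A_+$ into itself, and eventually carries any compact set off $A_+$. So $h_*(A_+)=0$ by lemma 3.1(1), and likewise $h_*(A_-)=0$.

The Mayer–Vietoris sequence now gives $h_m(\mathbb R^k)\cong h_{m+1}(\mathbb R^{k-1})$. Hence $h_m(\mathbb R^p)\cong h_{m+p}(\{0\})$, which is $SH_{m+p}(X,X-x)$ by excision. $\square$

## 5 Homology stratifications

**Definition** [10]. The filtration $\bar X$ is a *$\pi$-stratification* if the local groups $SH^\pi_*(X,X-x)$ are locally constant on each stratum. It is understood that the $j$th stratum is $j$-dimensional at each of its points; see remark 6.1.

Every point of the $j$th stratum is then a limit of points in open $j$-simplexes of $K'$ lying in that stratum. So a $\pi$-stratification has the following property, which is all we shall use.

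> $(*)$ For each $x$ in the $j$th stratum there are a $j$-simplex $\sigma\in K'$ with interior in that stratum, and a point $y\in\mathring\sigma$, such that $SH_*(X,X-x)\cong SH_*(X,X-y)$.

**5.1 Main theorem.** *Suppose that $\pi$ is $\bar X$-allowable and that $\bar X$ is a $\pi$-stratification, or merely satisfies $(*)$. Then $\psi\colon H_i^\pi(K)\to SH_i^\pi(\bar X)$ is an isomorphism for every $i$.*

The theorem follows from two propositions, one for each half of lemma 2.1. The first takes the place of the homology general position theorem of [10].

**5.2 Proposition.** *If $(*)$ holds then $SH_i(X,U_i)=0$ for every $i$.*

**Proof.** Let $\tau$ be a $p$-simplex of $Y_i$ with interior in the $j$th stratum. Pick $x\in\mathring\tau$ and take $\sigma$ and $y$ from $(*)$. Applying lemma 4.2 to $\tau$ and to $\sigma$ gives
$$SH_i(O_\tau,O_\tau-\mathring\tau)\cong SH_{i+p}(X,X-x)\cong SH_{i+p}(X,X-y)\cong SH_{i+p-j}(O_\sigma,O_\sigma-\mathring\sigma).$$
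The last group is zero, because $i+p-j<q_j$ by lemma 2.1(2), and an admissible simplex of dimension $<q_j$ misses $X_j$ altogether.

Now pass from $X$ to $U_i$ by deleting the open simplexes of $Y_i$ one type at a time, in order of increasing dimension. There are finitely many steps. After each the deleted set is a subcomplex, so what remains is open.

Let $W\supset W'$ be one step. The open stars of the simplexes $\tau$ deleted at this step are disjoint and lie in $W$. By excision,
$$SH_i(W,W')\cong\bigoplus_\tau SH_i(O_\tau,O_\tau-\mathring\tau)=0 .$$
The result follows from the exact sequences of triples. $\square$

**5.3 Proposition.** *The map $SH_i(U_i)\to H_i(U_i)$ is 1–1 for every $i$.*

**Proof.** It suffices to show that $G_{i+1}(U_i)=0$. We use a standard consequence of the Mayer–Vietoris sequence:

> If $V_0,\dots,V_r$ are open and $G_{m-p}$ vanishes on every intersection of $p+1$ of them, for all $p\ge 0$, then $G_m(V_0\cup\dots\cup V_r)=0$.

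To see this, put $V=V_0\cup\dots\cup V_{r-1}$. Induction on $r$ gives $G_m(V)=0$ and, applied to the sets $V_k\cap V_r$, gives $G_{m-1}(V\cap V_r)=0$. Since also $G_m(V_r)=0$, we get $G_m(V\cup V_r)=0$.

For $0\le k\le i$ let $V_k$ be the union of the open stars of the vertices of rank $k$. These sets have union $U_i$. An intersection of $p+1$ of them is the disjoint union of the stars $O_\tau$ of the $p$-simplexes $\tau\in K_i$ of the corresponding type. If $\mathring\tau$ lies in the $j$th stratum then $i+1-p>q_j$ by lemma 2.1(1), so $G_{i+1-p}(O_\tau)=0$ by lemma 4.1. The statement above therefore applies with $m=i+1$. $\square$

**Proof of the main theorem.** By proposition 5.2, any class in $SH_i(\bar X)$ comes from a class $\alpha\in SH_i(U_i)$. Since $U_i$ deformation retracts to $|K_i|$, the image of $\alpha$ in $H_i(U_i)$ is represented by a simplicial $i$-cycle $z$ of $K_i$. This cycle is admissible, so it represents $\alpha$ by proposition 5.3. Thus $\psi$ is onto.

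Now let $z$ be a simplicial $i$-cycle of $K_i$ with $\psi[z]=0$. Proposition 5.2 gives $SH_{i+1}(X,U_{i+1})=0$, so $z$ bounds in $U_{i+1}$. Retracting, we see that $z$ bounds in $K_{i+1}$ in ordinary homology, ie $[z]=0$ in $H_i^\pi(K)$. Thus $\psi$ is 1–1. $\square$

### Topological invariance

Condition $(*)$ asks only for abstract isomorphisms. This lets us use one filtration for all permutations, defined by local homeomorphism type as in King [9].

**5.4 Corollary.** *For allowable $\pi$, the groups $H^\pi_*(K)$ depend only on the topological space $|K|$. Hence so do the groups $SH_*^\pi(\bar X)$ of any $\pi$-stratification.*

**Proof.** Write $x\sim y$ if some homeomorphism between open neighbourhoods takes $x$ to $y$. Let $\delta(x)$ be the topological dimension of the equivalence class of $x$. Each class is a union of open simplexes of $K$, and its dimension is the largest of their dimensions. Put $X_j=\{x:\delta(x)\le j\}$. This is a union of open simplexes of dimension $\le j$. It is defined without reference to $K$ and is respected by all homeomorphisms between open subsets.

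Given $x$ with $\delta(x)=j$, choose $y\sim x$ in an open $j$-simplex $\mathring\sigma$ of $K'$. Every open simplex in $O_\sigma$ has dimension $\ge j$, so $\delta\ge j$ near $y$, and hence near $x$. It follows that the terms of the filtration are closed, and so are subcomplexes of $K$. By excision, the local homeomorphism taking $x$ to $y$ gives the isomorphism required in $(*)$. Theorem 5.1 now identifies $H^\pi_*(K)$ with the singular groups of this topologically defined filtration. $\square$

## 6 Remarks on the definitions

**6.1 The dimension of the strata.** In [10] the term $X_j$ is said to have nominal dimension $j$. The proof there uses that the $j$th stratum really is $j$-dimensional at each point (in case 2.1 of stratified homology general position), and the intrinsic stratifications constructed there have this property.

The theorem fails without it. Let $X$ be two 2-spheres joined at a point $x$, with $X_0=\emptyset$ and $X_1=\{x\}$, and let $\pi(k)=2-k$. The local groups are constant on strata. Since $q_1=1$, paths may pass through $x$, so $SH_0^\pi(\bar X)=\mathbb Z$. But $K_1$ is the dual 1-skeleton, which has two components, so $H_0^\pi(K)=\mathbb Z^2$.

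**6.2 The dimension bounds.** In [10] the bound for an $m$-dimensional cycle or homology along $X_j$ is written $d_{m,j}$. The conditions for empty strata follow from the others. For a non-empty stratum the bound is $\min(j,\,m-q_j)$, with negative values meaning that $X_j$ is missed.

We have imposed the bound $m-q_j$ on the preimage of $X_j$, as in the description by perversities in [10, section 3]. The bound $j$ has to be understood as referring to the image, where it is automatic. Imposed on preimages, it would exclude constant homologies $P\times[0,1]$, which [10] requires, and would leave no homologies at all between $n$-cycles.
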